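\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,enumerate,hyperref}
\calclayout

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hf}{H_{\mathrm f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Representation stability for arbitrary Coxeter graphs]{Representation stability for the arrangements of arbitrary Coxeter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

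\begin{abstract}
Take any Coxeter graph and replace one of its simple edges by a path with $n$ edges.
This construction produces the classical families of finite and affine root systems, the series E$_n$, and many other families, almost all with infinite Weyl groups.
We prove representation stability for the cohomology of the resulting linear arrangements and, in the Kac--Moody case, toric arrangements.
The stable range is linear and does not depend on the graph.
The degree $i$ cohomology is generated and presented in degrees about $2i$, all of its higher syzygies obey a linear bound, and the multiplicities of the irreducible orthogonal representations stabilize.
The proof does not use noetherianity. It filters a Koszul complex by word length, so that each graded piece is governed by a Boolean lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A root system determines an arrangement of hyperplanes and, if it is crystallographic, an arrangement of subtori. The Weyl group acts on the cohomology of the complement.
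For types A, B, C and D these representations stabilize as the rank grows. This is due to Church and Farb \cite{cf}, Church \cite{church} and Wilson \cite{wilson} in type A and in the linear case. Bibby \cite{bibby} proved it for the toric and elliptic arrangements of the other classical types.
In this paper we show that, in the linear and toric cases, stability is not a special feature of these four families. It holds for every Coxeter graph, as soon as some simple edge is stretched into a long path.

Write $W_n$ for the Coxeter group obtained when the path has $n$ edges. These groups are usually infinite, and this changes the problem.
The arrangement has infinitely many members, its Betti numbers are infinite, and the representations are not semisimple.
The existing proofs use finite-dimensional representation theory, noetherianity of FI$_W$-modules, or a description of the intersections by partitions. None of these is available here.

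Our substitute for partitions is given in Section \ref{s:flats}. We realize the root systems so that every root has a \emph{support} in $\{1,\dots,n\}$.
An intersection of codimension $q$ can have arbitrarily large support. But seen from a suitably reduced coset representative, its support has at most $2q$ elements.
From this we deduce in Theorem \ref{thm:exact} that the complex which computes generators, relations and higher syzygies is exact in a linear range.

The main result is Theorem \ref{thm:main}. For $n\geq 2i+3$, the degree $i$ cohomology is obtained from the two previous terms of the sequence by an explicit presentation. It is induced from normalizers of a fixed list of finite subgroups, and its twisted group homology stabilizes.
When the invariant form is nondegenerate and indefinite, the natural replacements for the Specht modules are the irreducible representations $V_{[\lambda]}$ of the orthogonal group. Corollary \ref{cor:mult} shows that their multiplicities stabilize.
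We also obtain homological stability for normalizers of finite parabolic subgroups (Corollary \ref{cor:norm}). For the orbit spaces of the linear arrangements, whose fundamental groups are the Artin groups, we obtain it with twisted coefficients (Corollary \ref{cor:orbit}).

The closest earlier work on infinite Coxeter groups concerns homological stability for graphs with a growing tail, which is the case of a pendant edge.
Hepworth \cite{hepworth} proved it for Coxeter groups, Boyd \cite{boyd} for Artin monoids, and Kitchloo \cite{kitchloo} for Kac--Moody groups. Krannich \cite{krannich} extended Hepworth's theorem to coefficient systems of finite degree.
The cohomology groups studied here are infinite-dimensional and are in general not coefficient systems of that kind.
The idea of building a complex of cosets in order of length comes from Hepworth's work. Our complex is the analogue of the Koszul complex of Church and Ellenberg \cite{ce}, and an unordered version of the central stability complex of Putman \cite{putman} and Patzt \cite{patzt}.
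The embeddings $W_n\subset W_{n+1}$ for a general edge are the edge contraction embeddings studied by Li \cite{li}.

We should say what is not done. An infinite root system has no locally finite elliptic arrangement, so we have nothing new in the elliptic case. In particular, we do not solve the problem raised in \cite{bibby} of computing elliptic Betti numbers.
Our range for the multiplicity of $V_{[\lambda]}$ depends on $\lambda$, and we do not treat the orbit spaces of toric arrangements.

\section{Arrangements}\label{s:arr}

\subsection{Root systems}

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $V$ be a real vector space with basis $\{\alpha_s\}_{s\in S}$ and a symmetric form $(\ ,\ )$ of one of two kinds:
\begin{enumerate}[(i)]
\item the geometric form, $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$; or
\item the form of a symmetrizable generalized Cartan matrix with Weyl group $W$.
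\end{enumerate}
The roots are the elements of $\Phi=W\{\alpha_s\}$, so in case (ii) they are the real roots.
For a subgroup $P$ generated by reflections, let $\Phi_P$ be the set of roots whose reflections lie in $P$, and let $V_P$ be its span.
We call $P$ a \emph{flat} if it is finite and $\Phi_P=\Phi\cap V_P$. Its rank is $\dim V_P$.

We use two standard facts. The first describes the interior of the Tits cone; see \cite{krammer}.

\smallskip
\noindent\textbf{(R1)} Let $I$ be the set of $y\in V^*$ such that $y(\alpha)\leq0$ for only finitely many positive roots $\alpha$.
Then $I$ is open and convex, $W$ acts properly on it, and the walls $\{y(\alpha)=0\}$ are locally finite in it.
A dominant $y$ lies in $I$ if and only if the simple roots on which it vanishes generate a finite group.
The flats are exactly the stabilizers of points of $I$, and also exactly the conjugates of the finite standard parabolic subgroups. The form is positive definite on each $V_P$.

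\smallskip
The second is due to Deodhar \cite{deodhar} and Dyer \cite{dyer}.

\smallskip
\noindent\textbf{(R2)} Let $W'$ be generated by reflections. Let $\Delta'$ be the set of positive roots $\gamma\in\Phi_{W'}$ whose reflection makes no other positive root of $\Phi_{W'}$ negative.
Then $\Delta'$ is a simple system for $W'$. In particular, $\Phi_{W'}=W'\Delta'$, and distinct elements of $\Delta'$ have nonpositive inner product.
Each coset $wW'$ has a unique shortest element, and it is the only element of the coset which sends all positive roots of $W'$ to positive roots.

\subsection{Linear and toric arrangements}

The complement of the \emph{linear arrangement} is
\[M=\{z\in\Hom(V,\C)\ |\ \pi(z)\in I,\ z(\alpha)\neq0\text{ for all }\alpha\in\Phi\},\qquad \pi(z)=\im z.\]
In case (ii), let $\Lambda$ be the root lattice. The complement of the \emph{toric arrangement} is
\[M=\{z\in\Hom(\Lambda,\C^\times)\ |\ \pi(z)\in I,\ z(\alpha)\neq1\text{ for all }\alpha\in\Phi\},\qquad \pi(z)=-\log|z|.\]
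If $W$ is finite, then $I=V^*$ and these are the usual complements. For infinite $W$ they go back to Looijenga \cite{looijenga1} and van der Lek \cite{vdl}.

For a flat $P$, let $M_P$ be the complement, in the whole vector space or torus, of the finitely many hypersurfaces indexed by $\Phi_P$. Thus $M\subseteq M_P$.
All cohomology has complex coefficients, and $V$ is tacitly complexified when it is used as a coefficient module.

With infinitely many hypersurfaces, $H^i(M)$ contains infinite sums of classes. We work with the \emph{finitely supported cohomology}
\[\Hf^i(M)=\sum_P\operatorname{image}\bigl(H^i(M_P)\to H^i(M)\bigr).\]
It equals $H^i(M)$ when $W$ is finite. In the linear case it is always isomorphic to $H_i(M)$ as a representation (Remark \ref{rmk:homology}).

\subsection{Weyl group action}

Let $P$ be a flat of rank $q$, and let $M_P^0$ be the complement of its own essential arrangement. This lies in $\Hom(V_P,\C)$ or in $\Hom(\Z\Phi_P,\C^\times)$, and restriction gives a map $M_P\to M_P^0$.

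In the linear case, put $\OO_P=H^q(M_P^0)$.
In the toric case, let $\OO_P$ be the direct sum, over the zero-dimensional layers of the essential arrangement, of the top cohomology of the local complements.
This is the term $E_2^{0,q}$ of the Leray spectral sequence of the inclusion of $M_P^0$ into its torus. That sequence degenerates at $E_2$ \cite{looijenga2}, so $\OO_P$ is a quotient of $H^q(M_P^0)$.
Since $\Aut(\Phi_P)$ is finite, we may choose splittings $\OO_P\to H^q(M_P^0)$ compatible with all isomorphisms of root systems. In both cases $\OO_P$ is a functor of the root system $\Phi_P$.

In the toric case $V$ is the first cohomology of the torus, and $V/V_P\cong V_P^\perp\subseteq V$. Put
\[F^i_P=\begin{cases}\OO_P&\text{in the linear case, if }q=i,\\ \OO_P\otimes\bigwedge^{i-q}(V/V_P)&\text{in the toric case, if }q\leq i,\end{cases}\]
and $F_P^i=0$ otherwise. Pullback and cup product give maps $\theta_P:F_P^i\to H^i(M_P)$.

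\begin{proposition}\label{prop:decomp}
The maps $\theta_P$ induce a $W$-equivariant isomorphism $\bigoplus_P F_P^i\cong \Hf^i(M)$, where $P$ runs over all flats.
\end{proposition}

\begin{proof}
Equivariance is clear from the construction. We first show that for each flat $P$ the maps $\theta_{P'}$ give an isomorphism
\begin{equation}\label{eq:finite}
\bigoplus_{P'\subseteq P}F^i_{P'}\cong H^i(M_P).
\end{equation}
In the linear case this is Brieskorn's lemma \cite{brieskorn}.
In the toric case, the $E_2$-term of the Leray spectral sequence is the sum, over layers $L$, of $H^*(L)$ tensored with the top cohomology of the local complement at $L$ \cite{looijenga2}.
Each lattice $\Z\Phi_{P'}$ is a direct summand of $\Lambda$, because $P'$ is conjugate to a standard parabolic subgroup.
So the layers whose roots span $V_{P'}$ are the preimages of the zero-dimensional layers of $P'$, and together they contribute $F^*_{P'}$.
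By naturality and multiplicativity of the spectral sequence, $\theta_{P'}$ lifts this summand. This proves \eqref{eq:finite}, and hence surjectivity.

For injectivity, suppose that a finite sum $\sum\theta_{P'}(x_{P'})$ vanishes on $M$, and choose $P$ of maximal rank with $x_P\neq0$.
Choose $y\in I$ with stabilizer $P$, and a ball $Y\subseteq I$ centered at $y$ which meets only the walls of $P$.
For any flat $P''\subseteq P$, rescaling $\pi(z)$ radially about $y$ shows that the inclusion of $\{z\in M_{P''}\ |\ \pi(z)\in Y\}$ into $M_{P''}$ is a homotopy equivalence.
In particular $M\cap\pi^{-1}(Y)\simeq M_P$.

Let $P'\neq P$ have $x_{P'}\neq0$, and let $P''$ be the flat with roots $\Phi_P\cap\Phi_{P'}$. It is a proper subgroup of $P$.
Over $Y$, the spaces $M_{P'}$ and $M_{P''}$ coincide. So the restriction of $\theta_{P'}(x_{P'})$ to $M\cap\pi^{-1}(Y)$ is pulled back from $M_{P''}$, and has no $P$-component in \eqref{eq:finite}.
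Hence $x_P=0$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:homology}
In the linear case, the proof shows more. The stalk of $R^i\pi_*\C$ at $y$ is the sum of the $\OO_P$ over the rank $i$ flats fixing $y$, and $\theta_P$ vanishes at points not fixed by $P$.
So $R^i\pi_*\C$ is a locally finite sum of constant sheaves on convex sets.
For a relatively compact convex open set $Y\subseteq I$, the Leray spectral sequence then identifies $H^i(\pi^{-1}Y)$ with the finite sum of those $\OO_P$ whose fixed set meets $Y$.
Dualizing and taking the union over $Y$ gives
\[H_i(M)\cong\bigoplus_{\rk P=i}\OO_P^*.\]
Each $\OO_P$ is a real representation of a finite group, hence self-dual, so $H_i(M)\cong\Hf^i(M)$.

The fundamental group of $M$ is the pure Artin group \cite{vdl}, and a recent preprint \cite{openai} proves that $M$ is aspherical. Granting this, our linear results describe the homology of pure Artin groups. No proof below uses asphericity.
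\end{remark}

\section{Combinatorial description of flats}\label{s:flats}

\subsection{Subdividing an edge}

Fix a Coxeter graph $\Gamma$ on $S$, a form as in Section \ref{s:arr}, and an edge $\{a,b\}$ labelled $3$. We scale the form so that $(\alpha_a,\alpha_a)=(\alpha_b,\alpha_b)=2$ and $(\alpha_a,\alpha_b)=-1$.
Let $\Gamma_n$ be obtained by replacing this edge with a path of $n$ edges, each labelled $3$. Thus $\Gamma_1=\Gamma$.

Let $V'$ have basis $\{v_s\}_{s\in S}$. Give it the same Gram matrix as the $\alpha_s$, except that
\[(v_a,v_a)=(v_b,v_b)=1,\qquad (v_a,v_b)=0.\]
Form the orthogonal sum of $V'$ with a Euclidean space with orthonormal basis $e_1,e_2,\dots$.
The \emph{support} of a vector is the set of $k$ such that its $e_k$-coordinate is nonzero. The support of a flat is the union of the supports of its roots.

For a nonempty finite set $B=\{k_1<\dots<k_n\}$ of positive integers, the vectors
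\begin{equation}\label{eq:simple}
v_s\ \ (s\neq a,b),\qquad v_a-e_{k_1},\qquad e_{k_1}-e_{k_2},\ \dots,\ e_{k_{n-1}}-e_{k_n},\qquad v_b+e_{k_n}
\end{equation}
are linearly independent and have the Gram matrix of $\Gamma_n$. Let $V_B$ be their span, let $W_B$ be the group generated by their reflections, and let $\Phi_B$ be its root system.
These reflections satisfy the Coxeter relations on the ambient space, and they act on $V_B$ by the usual faithful representation. So $W_B$ is the Coxeter group of $\Gamma_n$.

The group $W_B$ contains $\Sym(B)$ and fixes $e_k$ for $k\notin B$. Its root system contains $v_a-e_k$ and $v_b+e_k$ for every $k\in B$, and these roots are positive.
It follows that $W_B\subseteq W_{B'}$ for $B\subseteq B'$, with positive roots going to positive roots, and that $\tau W_B\tau^{-1}=W_{\tau B}$ for every permutation $\tau$.
Let $V_\emptyset\subset V'$ be the subspace on which the $v_a$- and $v_b$-coordinates agree. Then
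\begin{equation}\label{eq:split}
V_B=V_\emptyset\oplus\bigoplus_{k\in B}\R\,(v_a-e_k).
\end{equation}

For $B=[n]=\{1,\dots,n\}$ we write $W_n$, $V_n$, $I_n$ and $M_n$. Restriction of functions gives a $W_n$-equivariant map $r:M_{n+1}\to M_n$, in both the linear and the toric case.

\begin{example}
The graphs A$_2$, B$_3$ and D$_4$ give the classical families. The triangle gives $\widetilde{\mathrm A}_{n+1}$, and the other classical affine families arise in the same way.
Subdividing a pendant edge on a long arm of E$_6$ gives E$_{n+5}$.
\end{example}

\subsection{Supports of flats}

The subgroup $W_B\subseteq W_n$ need not be parabolic. The next lemma shows that it nevertheless behaves like a parabolic subgroup with respect to roots.

\begin{lemma}\label{lem:support}
For nonempty $B\subseteq[n]$, the roots of $W_n$ supported in $B$ are exactly the roots of $W_B$. Consequently, the flats of $W_B$ are exactly the flats of $W_n$ supported in $B$.
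\end{lemma}

\begin{proof}
By symmetry and induction we may take $B=[n-1]$. Let $W'$ be generated by the reflections in the roots which lie in $V_B$, and let $\Delta'$ be as in (R2).

All simple roots of $W_B$ except $\gamma=v_b+e_{n-1}$ are simple in $W_n$, so they belong to $\Delta'$.
We have $\gamma=\beta+\beta'$, where $\beta=e_{n-1}-e_n$ and $\beta'=v_b+e_n$ are adjacent simple roots. The reflection in $\gamma$ makes exactly the positive roots $\beta$, $\beta'$ and $\gamma$ negative, and $\beta,\beta'\notin V_B$. So $\gamma\in\Delta'$ too.

A positive root $\delta\in V_B$ has equal coefficients on $\beta$ and $\beta'$, so it is a nonnegative combination of the simple roots of $W_B$.
If $\delta$ were a further element of $\Delta'$, it would have nonpositive inner product with each of them, which would give $(\delta,\delta)\leq0$.
Hence $\Delta'$ is the simple system of $W_B$, and $\Phi_{W'}=\Phi_B$. The second statement follows from the definition of a flat.
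\end{proof}

\subsection{Reduced pairs}

Consider pairs $(w,B)$ with $w\in W_n$ and $\emptyset\neq B\subseteq[n]$. We declare
\[(w,B)\sim(wu\tau,\tau^{-1}B)\qquad\text{for }u\in W_B\text{ and }\tau\in\Sym([n]).\]
Call $w$ \emph{sorted} if it sends the roots $v_s$ ($s\neq a,b$) and $e_k-e_l$ ($k<l$) to positive roots. For sorted $w$, put
\[G_w=\{k\in[n]\ |\ w(v_a-e_k)>0\text{ and }w(v_b+e_k)>0\}.\]
Call $(w,B)$ \emph{reduced} if $w$ sends all positive roots of $\Sym([n])$ and of $W_B$ to positive roots.
By \eqref{eq:simple}, this holds if and only if $w$ is sorted and $B\subseteq G_w$.

\begin{lemma}\label{lem:reduced}
\
\begin{enumerate}
\item Every equivalence class contains exactly one reduced pair $(w,B)$. Every other pair $(w',B')$ in the class has $\ell(w')>\ell(w)$.
\item Let $P$ be a finite standard parabolic subgroup of $W_n$ of rank $q$. If $(w,B)$ is reduced and $w^{-1}Pw\subseteq W_B$, then the support of $w^{-1}Pw$ has at most $2q$ elements.
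\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R2), applied to $W_B$ or to $\Sym([n])$, a pair which is not reduced is equivalent to one with a shorter first entry. So any pair of minimal length in its class is reduced, and it remains to prove uniqueness.

Suppose that $(w,B)$ and $(wu\tau,B')$ are both reduced, where $\tau B'=B$. Choose $\sigma\in\Sym(B)$ so that $\sigma^{-1}\tau$ is order-preserving from $B'$ to $B$.
Then $\tau\Phi_{B'}^+=\sigma\Phi_B^+$, so $wu\sigma$ sends $\Phi_B^+$ to positive roots. Since $u\sigma\in W_B$, (R2) gives $u\sigma=1$.
Now $w$ and $wu\tau=w\sigma^{-1}\tau$ lie in the same coset of $\Sym([n])$, and both preserve the positivity of its roots. By (R2) again, $\tau=\sigma$. Hence $wu\tau=w$ and $B'=B$.

(2) Let $\alpha$ be a simple root of $W_n$ in $\Phi_P$. Then $w^{-1}\alpha\in\Phi_B$, and it is positive because $w$ preserves the signs of the roots in $\Phi_B$.
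Write it as a nonnegative combination of simple roots of $W_B$ and apply $w$. This expresses $\alpha$ as a nonnegative combination of linearly independent positive roots. As $\alpha$ is simple, only one term occurs.
So $w^{-1}Pw$ is generated by the reflections in $q$ of the roots \eqref{eq:simple}, and each of these has support of size at most $2$.
\end{proof}

\section{Representation stability}\label{s:stability}

\subsection{Generators, relations and syzygies}

Fix integers $q,p,d\geq0$. Let $\OO$ be any functor from finite root systems of rank $q$, with isomorphisms, to complex vector spaces. For nonempty $B$, put
\begin{equation}\label{eq:F}
F(B)=\bigoplus_{P}\OO_P\otimes(V_B/V_P)^{\otimes p}\otimes V_B^{\otimes d},
\end{equation}
where $P$ runs over the rank $q$ flats of $W_B$. We write $F_n=F([n])$.
By Lemma \ref{lem:support}, there are $W_B$-equivariant inclusions $F(B)\subseteq F(B')$ for $B\subseteq B'$, and these are compatible with permutations. The group $\Sym(B'\setminus B)$ acts trivially on $F(B)$.

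We define a complex $C_*(F,n)$ of $W_n$-modules in degrees $0\leq j\leq n-1$. The term $C_j$ is spanned by symbols $[w,B,x]$, linear in $x$, where
\[w\in W_n,\qquad B\subseteq[n],\qquad |B|=n-j,\qquad x\in F(B)\otimes\textstyle\bigwedge^j\C^{[n]\setminus B}.\]
The relations are $[wu,B,x]=[w,B,ux]$ for $u\in W_B$, and $[w\tau,B,x]=[w,\tau B,\tau x]$ for $\tau\in\Sym([n])$. The differential is
\[\partial[w,B,f\otimes k_1\wedge\dots\wedge k_j]=\sum_{l=1}^j(-1)^{l-1}\bigl[w,\,B\cup\{k_l\},\,f\otimes k_1\wedge\cdots\widehat{k_l}\cdots\wedge k_j\bigr].\]
Thus
\begin{equation}\label{eq:ind}
C_j(F,n)=\Ind_{W_{n-j}\times S_j}^{W_n}F_{n-j}\boxtimes\operatorname{sgn}.
\end{equation}

Exactness in degree $0$ says that $F_{n-1}$ generates $F_n$.
Exactness in degrees $0$ and $1$ says that $F_n$ is the largest quotient of $\Ind_{W_{n-1}}^{W_n}F_{n-1}$ in which the transposition $(n-1,n)$ fixes $F_{n-2}$. This is \emph{central stability} in the sense of \cite{putman}.
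The higher homology groups are the higher syzygies.

\begin{theorem}\label{thm:exact}
Let $F$ be as in \eqref{eq:F}. Then $H_j(C_*(F,n))=0$ for $n\geq j+2q+p+d+2$.
\end{theorem}

\begin{proof}
To a symbol $[w,B,x]$ with $x$ in the summand indexed by $P'$, attach the flat $P=wP'w^{-1}$ of $W_n$. This is compatible with the relations and with $\partial$.
So the complex is a direct sum of subcomplexes $C_*^P$, which $W_n$ permutes according to its action on flats. By (R1), we may assume that $P$ is a standard parabolic subgroup.

For $w\in W_n$, put $P_w=w^{-1}Pw$, and let $B_w$ be its support. By Lemmas \ref{lem:support} and \ref{lem:reduced}(1),
\[C_*^P=\bigoplus_{w\text{ sorted}}\ \ \bigoplus_{\substack{B_w\subseteq B\subseteq G_w\\ B\neq\emptyset}}
\OO_{P_w}\otimes(V_B/V_{P_w})^{\otimes p}\otimes V_B^{\otimes d}\otimes\textstyle\bigwedge^{n-|B|}\C^{[n]\setminus B}.\]
Filter this complex by $\ell(w)$.
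If the differential adds to $B$ an element of $G_w$, the resulting pair is reduced, with the same $w$. If it adds any other element, the pair is not reduced, and by Lemma \ref{lem:reduced}(1) the term lies in lower filtration.
Hence the associated graded complex is a direct sum of complexes $K_w$, one for each sorted $w$. The differential of $K_w$ is the signed sum of the inclusions for $B\subset B\cup\{k\}\subseteq G_w$.

Suppose that $K_w\neq0$. Then $|B_w|\leq2q$ by Lemma \ref{lem:reduced}(2).
By \eqref{eq:split}, $V_B$ is the direct sum of $V_{B_w}$, which contains $V_{P_w}$, and of one line for each element of $B\setminus B_w$.
Expand the tensor product, and group the terms according to which of these lines occur. This gives
\[(V_B/V_{P_w})^{\otimes p}\otimes V_B^{\otimes d}=\bigoplus_{\substack{D\subseteq B\setminus B_w\\ |D|\leq p+d}}L_D,\]
where $L_D$ does not depend on $B$.
So $K_w$ is the direct sum, over $D$, of the complexes with constant coefficients $\OO_{P_w}\otimes L_D$ on the nonempty sets $B$ in the Boolean interval from $B_w\cup D$ to $G_w$.

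If $B_w\cup D$ is nonempty, this complex is acyclic unless $B_w\cup D=G_w$. In that case it has a single term, with $|B|\leq 2q+p+d$.
If $B_w\cup D$ is empty, only the bottom of the interval is missing, and the homology is concentrated at $|B|=1$.
In all cases there is no homology at $|B|=n-j\geq 2q+p+d+2$. The filtration is exhaustive and bounded below, so the same holds for $C_*^P$.
\end{proof}

\begin{proposition}\label{prop:homology}
The map $H_t(W_n;F_n)\to H_t(W_{n+1};F_{n+1})$ is an isomorphism for $n\geq t+2q+p+d+2$.
\end{proposition}

\begin{proof}
Put $C_*=C_*(F,n+1)$. By Theorem \ref{thm:exact} it is exact in degrees at most $t+1$. So the hyperhomology $\mathbb H_k(W_{n+1};C_*)$ vanishes for $k\leq t+1$.

By \eqref{eq:ind} and Shapiro's lemma, $H_*(W_{n+1};C_j)=0$ for $j\geq2$, because the sign representation of $S_j$ has no complex homology.
Only the columns $j=0,1$ of the hyperhomology spectral sequence remain, and they give an exact sequence
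\[\mathbb H_{t+1}\to H_t(W_n;F_n)\to H_t(W_{n+1};F_{n+1})\to\mathbb H_t.\qedhere\]
\end{proof}

Theorem \ref{thm:exact} and Proposition \ref{prop:homology} pass to natural direct summands. So the tensor powers in \eqref{eq:F} may be replaced by exterior powers, or by any Schur functors $\mathbb S_\mu$.

\subsection{Arrangements associated to Coxeter graphs}

For a flat $P$ of $W_n$, write $N_n(P)$ for its normalizer, and $A_n(P)$ for the image of $N_n(P)$ in the finite group $\Aut(\Phi_P)$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any Coxeter graph with a chosen edge labelled $3$. Let $M_n$ be the complement of the linear arrangement of $\Gamma_n$ or, for a symmetrizable generalized Cartan matrix, of the toric arrangement. Fix $i\geq0$, and put $H_n=\Hf^i(M_n)$.
\begin{enumerate}
\item The maps $r^*:H_n\to H_{n+1}$ are injective.
\item The complex $C_*(H,n)$ is exact in degree $j$ for $n\geq 2i+j+2$. In particular, for $n\geq 2i+3$, the representation $H_n$ is the largest quotient of $\Ind_{W_{n-1}}^{W_n}H_{n-1}$ in which $(n-1,n)$ fixes $H_{n-2}$.
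\item Let $P_1,\dots,P_m$ represent the conjugacy classes of flats of rank at most $i$ in $W_{2i+2}$. For all $n\geq 2i+2$,
\[H_n\cong\bigoplus_{l=1}^m\Ind_{N_n(P_l)}^{W_n}F^i_{P_l},\]
and the finite groups $A_n(P_l)$ do not depend on $n$.
\item For every partition $\mu$ and every $t\geq0$, the map
\[H_t(W_n;H_n\otimes\mathbb S_\mu V_n)\to H_t(W_{n+1};H_{n+1}\otimes\mathbb S_\mu V_{n+1})\]
is an isomorphism for $n\geq 2i+|\mu|+t+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A flat $P$ of $W_n$ is also a flat of $W_{n+1}$, and $r$ commutes with the maps to $M_P^0$. So under Proposition \ref{prop:decomp}, the map $r^*$ is the evident inclusion on each summand. This proves (1).
It also shows that $H_n\otimes\mathbb S_\mu V_n$ is a finite direct sum of natural summands of modules \eqref{eq:F}, with $q+p=i$ and $d=|\mu|$. Since $2q+p\leq2i$, parts (2) and (4) follow from Theorem \ref{thm:exact} and Proposition \ref{prop:homology}.

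For (3), fix $q\leq i$ and apply Proposition \ref{prop:homology} with $t=p=d=0$.
With $\OO=\C$, the coinvariants of $F_n$ have the conjugacy classes of rank $q$ flats as a basis. So these classes stabilize for $n\geq2q+2$, and Proposition \ref{prop:decomp} gives the formula.

Next let $\OO_P$ have as a basis the ordered simple systems of $\Phi_P$. The group $\Aut(\Phi_P)$ permutes these freely.
The dimension of the coinvariants lying over the class of $P$ is therefore the number of ordered simple systems divided by $|A_n(P)|$. This dimension stabilizes, and $A_n(P)\subseteq A_{n+1}(P)$, so the groups are equal.
\end{proof}

\begin{remark}
None of the bounds depends on $\Gamma$. So the theorem can be applied to several edges in turn, and the stable groups in (4) are unchanged when any sufficiently long path in the graph is lengthened.
The coefficient $2$ of $i$ in (2) is optimal. In type A, the summand of a flat of type A$_1^i$ does not appear until there are $2i$ coordinates.
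\end{remark}

We now turn to multiplicities. By \eqref{eq:split}, the determinant of the form on $V_n$ is an affine function of $n$. So the form is either always degenerate, or degenerate for at most one $n$.
When it is nondegenerate, let $V_{[\lambda]}$ be the irreducible representation of $\operatorname{O}(V_n)$ on the traceless tensors of shape $\lambda$.

Suppose that $\Gamma$ is connected, $W_n$ is infinite, and the geometric form is nondegenerate. Then $W_n$ is Zariski dense in $\operatorname{O}(V_n)$, by a theorem of Benoist and de la Harpe \cite{bh}.
In that case the nonzero $V_{[\lambda]}$ are pairwise distinct irreducible representations of $W_n$, with labels that do not depend on $n$.

\begin{corollary}\label{cor:mult}
Fix $i$ and a partition $\lambda$. The multiplicity
\[c_\lambda^i=\dim\Hom_{W_n}\bigl(\Hf^i(M_n),V_{[\lambda]}\bigr)\]
is finite, and it is the same for all $n\geq 2i+2|\lambda|+2$ for which the form on $V_n$ is nondegenerate.
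\end{corollary}

\begin{proof}
Finiteness follows from Theorem \ref{thm:main}(3) and Frobenius reciprocity.
Since $\mathbb S_\mu V_n$ is self-dual, $\Hom_{W_n}(H_n,\mathbb S_\mu V_n)$ is dual to $H_0(W_n;H_n\otimes\mathbb S_\mu V_n)$. By Theorem \ref{thm:main}(4), its dimension is constant in the given range for all $|\mu|\leq|\lambda|$.

We have $\dim V_n\geq2|\lambda|$. By Littlewood's restriction rule, $\mathbb S_\mu V_n$ is then the sum of $V_{[\mu]}$ and of representations $V_{[\nu]}$ with $|\nu|<|\mu|$, with multiplicities independent of $n$. The result follows by induction on $|\mu|$.
\end{proof}

\begin{corollary}\label{cor:norm}
Let $P$ be a finite parabolic subgroup of $W_n$ of rank $q$. Then $H_t(N_n(P);\C)\to H_t(N_{n+1}(P);\C)$ is an isomorphism for $n\geq 2q+t+2$.
\end{corollary}

\begin{proof}
Take $\OO=\C$ and $p=d=0$ in Proposition \ref{prop:homology}. By Shapiro's lemma, the isomorphism there is the direct sum of these maps over the conjugacy classes of flats, and those classes have already stabilized.
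\end{proof}

\subsection{Orbit spaces}

In this subsection $M_n$ is the linear complement, on which $W_n$ acts freely. The map $r$ does not descend to the orbit spaces, so we first construct a map in the other direction.

\begin{lemma}\label{lem:section}
For $n\geq8$, the map $r:M_{n+1}\to M_n$ has a $W_n$-equivariant continuous section $s$. Under Remark \ref{rmk:homology}, $s_*$ is the inclusion of the summands $\OO_P^*$ indexed by the flats of $W_n$.
\end{lemma}

\begin{proof}
We first check that $I_{n+1}\to I_n$ is surjective. It is enough to extend a dominant $y\in I_n$.
Suppose that $y$ is positive on some simple root $\gamma$ on the path from $a$ to $b$. After permuting $[n+1]$, we may regard $\gamma$ as the sum of two adjacent simple roots of $W_{n+1}$, with the other simple roots unchanged. Extend $y$ so that it is positive on both. The set of simple roots on which $y$ vanishes is unchanged, so the extension lies in $I_{n+1}$.

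Otherwise $y$ vanishes on the whole path. The path then lies in a connected diagram of finite type and rank at least $9$, which has type A, B, C or D. Lengthening the path gives a diagram of the same type, so the extension by zero lies in $I_{n+1}$.

The fibers of $I_{n+1}\to I_n$ are convex, and $W_n$ acts properly on $I_n$. Averaging local sections over the finite stabilizers and using an invariant partition of unity gives an equivariant section. This defines the imaginary part of $s$.

Let $x$ denote the $e_{n+1}$-coordinate. It is $W_n$-invariant, and by Lemma \ref{lem:support} it is nonzero on every root $\alpha\notin\Phi_{[n]}$. We choose the real part of $s$ so that
\begin{equation}\label{eq:slit}
x(\alpha)\cdot s(z)(\alpha)\notin(-\infty,0]\qquad\text{for all such }\alpha.
\end{equation}
The walls are locally finite, so near any $z$ only finitely many of these numbers can be real. Hence \eqref{eq:slit} can be achieved locally by adding a large real multiple of $x$.
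The condition is invariant, and it is convex in the real part. So a partition of unity again gives an equivariant choice, and $s$ takes values in $M_{n+1}$.

If $P$ is a flat of $W_n$, then $s^*\theta_P=\theta_P$ because $rs$ is the identity.
For any other flat, $\OO_P$ is spanned by products of the forms $d\log\alpha$ over bases of $V_P$ consisting of roots \cite{brieskorn}. Each such basis contains a root outside $\Phi_{[n]}$, and by \eqref{eq:slit} its logarithm is single-valued along $s$. Hence $s^*\theta_P=0$.
\end{proof}

\begin{corollary}\label{cor:orbit}
For every partition $\mu$, the map
\[H_k(M_n/W_n;\mathbb S_\mu V_n)\to H_k(M_{n+1}/W_{n+1};\mathbb S_\mu V_{n+1})\]
induced by $s$ is an isomorphism for $n\geq 2k+|\mu|+8$.
\end{corollary}

\begin{proof}
The section $s$ induces a map between the spectral sequences of the two coverings, whose terms are $E^2_{t,i}=H_t(W_n;H_i(M_n)\otimes\mathbb S_\mu V_n)$.
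By Lemma \ref{lem:section}, Proposition \ref{prop:homology} applies with $q=i$, $p=0$ and the functor $\OO^*$. So the map is an isomorphism on $E^2_{t,i}$ whenever $t+i\leq k+1$. The comparison theorem for spectral sequences gives the result.
\end{proof}

\subsection{Examples and computations}

\begin{example}
We compute the stable multiplicities in degree one for E$_N$ with $N\geq11$.
Let $h,\epsilon_1,\dots,\epsilon_N$ be orthogonal, with $(h,h)=-1$ and $(\epsilon_j,\epsilon_j)=1$. The simple roots are $h-\epsilon_1-\epsilon_2-\epsilon_3$ and the $\epsilon_j-\epsilon_{j+1}$.
All reflections are conjugate, so in the linear case $\Hf^1$ is induced from the trivial representation of the centralizer $Z$ of the reflection in $\alpha=\epsilon_{N-1}-\epsilon_N$.

The roots
\[h-\epsilon_1-\epsilon_2-\epsilon_3,\qquad h-\epsilon_1-\epsilon_{N-1}-\epsilon_N,\qquad \epsilon_j-\epsilon_{j+1}\quad(j\leq N-3)\]
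form a basis of $\alpha^\perp$, and their Coxeter graph is a simply laced tree. The form on $\alpha^\perp$ is nondegenerate and indefinite.
By \cite{bh}, $Z$ is therefore Zariski dense in $\operatorname{O}(1)\times\operatorname{O}(\alpha^\perp)$. Frobenius reciprocity and the orthogonal branching rule give
\[c^1_\lambda=\begin{cases}1&\text{if }\lambda=(2k)\text{ for some }k\geq0,\\0&\text{otherwise.}\end{cases}\]
In the toric case there is one further summand $V$, so $c^1_{(1)}=1$ as well.
Infinitely many irreducible representations occur in a single degree, whereas the linear arrangement of type A has only three in degree one.
\end{example}

\begin{example}
This example shows why Corollary \ref{cor:mult} counts irreducible quotients instead of decomposing the cohomology.
Let $P$ be the standard parabolic subgroup of type E$_8$ in E$_N$. Adding its one neighbouring vertex gives an affine diagram, and all the remaining vertices commute with $P$.
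By the description of normalizers due to Brink and Howlett \cite{brinkhowlett}, the normalizer of $P$ is the finite group $P\times S_{N-8}$.
So $\Hf^8$ has a nonzero summand which is induced from a finite subgroup of an infinite group, and it is not a direct sum of irreducible representations.
\end{example}

\begin{example}
For an untwisted affine root system with null root $\delta$, the condition $\pi(z)\in I$ in the toric case says that $u=z(\delta)$ satisfies $0<|u|<1$. The hypersurfaces are $z(\alpha)=u^k$, for $\alpha$ in the underlying finite root system and $k\in\Z$.
For fixed $u$, this is the preimage of the elliptic arrangement under the uniformization $\C^\times\to\C^\times/u^{\Z}$.
Theorem \ref{thm:main} therefore applies to these infinite covers of the families of classical elliptic arrangements, with the action of the affine Weyl group.
\end{example}

\end{document}
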